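\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}

\title[Embeddedness and energy quantization of the elastic flow]{Embeddedness and energy quantization of the elastic flow for complete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal energy threshold for the preservation of embeddedness along the elastic flow of complete curves in codimension at least two, by proving a Li--Yau type inequality conjectured by Miura and Rupp. We also prove their energy quantization conjecture: a planar flow with finite adapted elastic energy and rotation number $N$ splits into exactly $|N|$ borderline elasticae, and these separate at an explicit logarithmic rate. In particular, every embedded planar curve of finite energy flows to a line, with no energy threshold.
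\end{abstract}

\maketitle

\section{Introduction}

The \emph{maximum principle} keeps an embedded planar curve embedded under the curve shortening flow, and the description of the long-time behavior of that flow rests on this fact \cite{Gra}. Flows of higher order have no such principle, and they do create self-intersections \cite{Bla}. This raises two questions. How much energy does it take to lose embeddedness, and what becomes of the loops that a curve carries or develops?

We study both questions for the \emph{elastic flow}
\begin{equation}\label{eq:EF}
 \partial_t\gamma=V\coloneqq-\nabla_s^2\kappa-\frac12|\kappa|^2\kappa+\kappa \tag{EF}
\end{equation}
of complete curves $\gamma(t,\cdot)\colon\R\to\R^n$. We write $s$ for the arclength, $T=\partial_s\gamma$ for the unit tangent, $\kappa=\partial_sT$ for the curvature vector, and $\nabla_s$ for the normal part of $\partial_s$. For closed curves, \eqref{eq:EF} is the gradient flow of bending energy plus length \cite{DKS}. In that case Miura, M\"uller, and Rupp \cite{MMR} found the optimal thresholds for embeddedness in every codimension, building on the Li--Yau type inequalities of \cite{MuR,Miu23}.

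The flow of curves of infinite length was first studied by Novaga and Okabe \cite{NO}. Miura and Rupp \cite{MR1} observed that it decreases the \emph{adapted elastic energy}
\[
 E[\gamma]\coloneqq\int_\gamma\Big(\frac12|\kappa|^2+\frac12|T-e_1|^2\Big)ds .
\]
Call $\gamma_0\colon\R\to\R^n$ \emph{admissible} if it is smooth, all its derivatives of positive order are bounded, $\inf_\R|\partial_x\gamma_0|>0$, and $E[\gamma_0]<\infty$. By \cite{MR1}, each admissible curve generates a unique global flow. Locally in space and along subsequences of times, this flow approaches either a line or the \emph{borderline elastica} $\gamma_b$, a planar curve with one loop and energy $8$ (see Section~\ref{subsec:borderline}). If $E[\gamma_0]<8$, then the flow \emph{converges to a line} \cite[Corollary 2.10]{MR1}, by which we always mean that
\begin{equation}\label{eq:line}
 \lim_{t\to\infty}\sup_\R|T-e_1|=0,\qquad \lim_{t\to\infty}\sup_\R|\partial_s^m\kappa|=0\quad\text{for all }m\in\N_0 .
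\end{equation}

Our starting point is \cite[Theorem 1.1]{MR2}. It states that for $n=2$, the flow of an embedded admissible curve with $E[\gamma_0]\le E[\gamma_P]\approx10.9066$ stays embedded and converges to a line. Here $\gamma_P$ is the so-called elastic pendant, and the threshold is optimal for embeddedness. Two problems are left open in \cite[Remarks 1.2 and 1.3]{MR2}: to find the threshold for $n\ge3$, and to decide whether planar convergence requires a threshold at all. We solve both.

Our first result confirms that the threshold in higher codimension is the energy of the borderline elastica.

\begin{theorem}\label{thm:embedded}
Let $n\ge3$, and let $\gamma_0\colon\R\to\R^n$ be admissible and embedded with
\[
 E[\gamma_0]\le 8 .
\]
Then its elastic flow is embedded for all $t\ge0$ and converges to a line. The constant $8$ is optimal for each of the two conclusions: for every $\varepsilon>0$, among the embedded admissible curves in $\R^n$ with energy less than $8+\varepsilon$, there is
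\begin{enumerate}
\item one whose flow has a self-intersection at some positive time, and
\item one whose flow does not converge to a line.
\end{enumerate}
\end{theorem}

The key to Theorem~\ref{thm:embedded} is a \emph{Li--Yau type inequality}: in any $\R^n$, a complete curve with a self-intersection has $E\ge8$, with equality only for the borderline elastica (Theorem~\ref{thm:LY}). This is \cite[Conjecture 5.9]{MR2}. The planar case was proved in \cite[Theorem 5.6]{MR2} by means of the rotation number.

Our second result describes the long-time behavior of \emph{every} planar flow. Let $\theta(t,s)$ be the tangential angle as a function of arclength, normalized by $\theta(t,-\infty)=0$. Let $N=\theta(t,\infty)/2\pi\in\Z$ be the rotation number, which does not depend on $t$. The tangential angle of $\gamma_b$ is $\theta_b(s)=4\arctan e^s$.

\begin{theorem}\label{thm:planar}
Let $\gamma_0\colon\R\to\R^2$ be admissible with rotation number $N$. Then its elastic flow satisfies
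\begin{equation}\label{eq:quant}
 \lim_{t\to\infty}E[\gamma(t,\cdot)]=8|N| .
\end{equation}
Moreover, for large $t$ there are points $a_1(t)<\dots<a_{|N|}(t)$ such that
\begin{equation}\label{eq:resolution}
 \lim_{t\to\infty}\Big\|\theta(t,\cdot)-\sgn(N)\sum_{j=1}^{|N|}\theta_b(\cdot-a_j(t))\Big\|_{H^m(\R)}=0\quad\text{for all }m\in\N_0,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{eq:gaps}
 a_{j+1}(t)-a_j(t)=\log\frac{24\,t}{j(|N|-j)}+o(1)\qquad\text{for }1\le j<|N| .
\end{equation}
\end{theorem}

Formula \eqref{eq:quant} is the energy quantization conjecture \cite[Conjecture 7.18]{MR1}. The case $N=0$ removes the energy threshold from the convergence part of \cite[Theorem 1.1]{MR2}.

\begin{corollary}\label{cor:line}
The elastic flow of an admissible planar curve converges to a line if and only if $N=0$. In particular, this happens for every embedded admissible planar curve, however large its energy. Such a flow is graphical, and hence embedded, for all large times.
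\end{corollary}

\begin{remark}
In every codimension we prove that the flow splits into $M$ borderline elasticae for some $M\in\N_0$, and that $E\to8M$ (Theorem~\ref{thm:quant}). For $n\ge3$ there is no rotation number, and we determine neither $M$ nor the motion of the loops. By Theorem~\ref{thm:embedded}~(ii), Corollary~\ref{cor:line} has no analogue for embedded curves in $\R^n$ with $n\ge3$.
\end{remark}

We now outline the proofs. For the Li--Yau type inequality we cut the curve into a loop and two ends. As pointed out in \cite[Section 5]{MR2}, minimizing the three pieces independently cannot give the sharp constant. We couple them through the total curvature $K$ of the loop. If $K<2\pi$, the midpoint argument from the classical proof of Schur's comparison theorem (see \cite{Sul}) bounds the energy of the loop from below by $8\sin(K/4)$. A Fenchel type inequality bounds that of the ends by $8-8\sin(K/4)$. For part (i) of Theorem~\ref{thm:embedded} we use a quartic perturbation as in \cite{MMR,MR2}, and for part (ii) we add a shooting argument.

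For Theorem~\ref{thm:planar} we first extract the loops by concentration compactness. A local energy estimate on the parabolic scale then shows that no energy stays in the nearly straight parts of the curve. Finally we derive an ODE system for the distances between the loops, which excludes loops of opposite orientation and gives \eqref{eq:gaps}. The scheme of decomposition, modulation, and reduced ODE follows the work of C\^ote, Martel, and Yuan \cite{CMY} on the damped Klein--Gordon equation, where a system of the same type and logarithmic distances appear; see also \cite{CP} for exponentially weak interactions in a parabolic equation. The additional difficulty here is that the linearization at a line has no spectral gap, so the slowly decaying background can stretch the curve and turn the loops. We show that, up to integrable and higher-order errors, both effects are time derivatives of quantities that tend to zero (Proposition~\ref{prop:ODE}).

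\section{Preliminaries}

Unless stated otherwise, curves are parametrized by arclength, primes denote $s$-derivatives, integrals and norms are taken with respect to $ds$, and $\|\cdot\|$ is the $L^2$-norm. The angle between unit vectors is denoted by $\angle(\cdot,\cdot)\in[0,\pi]$.

\subsection{Adapted elastic energy}
The energy density is
\[
 e\coloneqq\tfrac12|\kappa|^2+1-\langle T,e_1\rangle=\tfrac12|\kappa|^2+2\sin^2\tfrac\varphi2,\qquad \varphi\coloneqq\angle(T,e_1).
\]
A complete curve has finite energy if and only if $T-e_1\in H^1(\R)$. In this case $T\to e_1$ as $s\to\pm\infty$ and the curve is proper, so it is embedded if and only if it is injective.

The next estimate is \cite[Theorem 3.1]{MR2}. We include a direct proof in the style of \cite{Miu20}.

\begin{lemma}\label{lem:ends}
Let $\gamma\in W^{2,2}_{loc}([b,\infty);\R^n)$ have finite energy. Then
\[
 E[\gamma]\ge4-4\cos\tfrac{\varphi(b)}2 .
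\]
If equality holds, then $\varphi'=-2\sin\frac\varphi2$ and $T$ runs along a shortest great circle arc from $T(b)$ to $e_1$. The same is true on $(-\infty,a]$, with $\varphi'=2\sin\frac\varphi2$ in the equality case.
\end{lemma}

\begin{proof}
The function $\varphi$ is locally absolutely continuous, $|\varphi'|\le|\kappa|$, and $\varphi(\infty)=0$. We integrate
\[
 e\ge2|\kappa|\sin\tfrac\varphi2\ge-2\varphi'\sin\tfrac\varphi2=\big(4\cos\tfrac\varphi2\big)' .
\]
Equality forces $|\kappa|=-\varphi'=2\sin\frac\varphi2$ almost everywhere, so the spherical curve $T$ has length $\varphi(b)$. The other half-line is treated in the same way.
\end{proof}

In particular, every complete curve satisfies
\begin{equation}\label{eq:leftward}
 E[\gamma]\ge8\qquad\text{if $T=-e_1$ at some point.}
\end{equation}

\subsection{Rotation number}
For a complete planar curve of finite energy we write $T=(\cos\theta,\sin\theta)$ with $\theta(-\infty)=0$, and set $N=\theta(\infty)/2\pi\in\Z$. The following known fact is a version of Hopf's Umlaufsatz.

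\begin{lemma}\label{lem:hopf}
If such a curve is embedded, then $N=0$.
\end{lemma}

\begin{proof}
For all large $R$ we have $\langle T(\pm R),e_1\rangle>0$ and $\langle\gamma(-R),e_1\rangle<\langle\gamma(s),e_1\rangle<\langle\gamma(R),e_1\rangle$ for $|s|<R$. The direction of $\gamma(s_2)-\gamma(s_1)$ extends continuously to the triangle $-R\le s_1\le s_2\le R$, with value $T$ on the diagonal. On the other two sides it lies in the open right half-circle. Hence $|\theta(R)-\theta(-R)|<\pi$.
\end{proof}

\subsection{Borderline elastica}\label{subsec:borderline}
The curve $\gamma_b(s)=(s-2\tanh s,\,2\sech s)$ has tangential angle $\theta_b$ and signed curvature $Q\coloneqq\theta_b'=2\sech s=2\sin\frac{\theta_b}2$. One checks that
\begin{equation}\label{eq:Q}
\begin{gathered}
 Q''=Q-\tfrac12Q^3,\qquad (Q')^2+\tfrac14Q^4=Q^2,\qquad e^{\mathrm i\theta_b}=1-\tfrac12Q^2+\mathrm iQ',\\
 E[\gamma_b]=\int Q^2=8,\qquad \int(Q')^2=\tfrac83 .
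\end{gathered}
\end{equation}
Its only self-intersection is $\gamma_b(-s_*)=\gamma_b(s_*)$, where $s_*$ is the positive root of $s-2\tanh s$. This function is strictly convex on $(0,\infty)$, so its derivative at $s_*$ is positive. Since also $Q'(s_*)\ne0$, the self-intersection is transversal.

Along any smooth curve in $\R^n$ we choose an orthonormal frame of normal fields annihilated by $\nabla_s$. Let $k,v\colon\R\to\R^{n-1}$ be the coordinates of $\kappa,V$ in this frame. Then $\nabla_s$ becomes the ordinary derivative, and
\begin{equation}\label{eq:v}
 v=-k''+k-\tfrac12|k|^2k .
\end{equation}
For $n=2$ we use the normal $\nu=(-\sin\theta,\cos\theta)$, so that $k=\theta'$.

\begin{lemma}\label{lem:stationary}
Every nonzero solution $k\in H^2(\R;\R^{n-1})$ of $k''=k-\frac12|k|^2k$ has the form $Q(\cdot-a)\omega$ with $a\in\R$ and a unit vector $\omega$.
\end{lemma}

\begin{proof}
All components of $k$ solve the same linear equation. Their Wronskians are constant and integrable, hence zero. Thus $k=f\omega$ with a scalar function $f$, and $(f')^2=f^2-\frac14f^4$. At a maximum point $a$ of $|f|$ we get $|f|=2$ and $f'=0$, so $f=\pm Q(\cdot-a)$.
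\end{proof}

\subsection{Well-posedness and curvature estimates}
We use the following result of Miura and Rupp; see \cite[Theorem 2.8 and Appendix A]{MR1} and \cite[Section 1]{MR2}.

\begin{theorem}\label{thm:MR}
For every admissible $\gamma_0$ there is a unique smooth solution $\gamma\colon[0,\infty)\times\R\to\R^n$ of \eqref{eq:EF} with $\gamma(0,\cdot)=\gamma_0$ such that, on each strip $[0,\tau]\times\R$, all derivatives of $\gamma$ of positive order are bounded and $\inf|\partial_x\gamma|>0$. It satisfies
\begin{equation}\label{eq:energy}
 E[\gamma(\tau,\cdot)]+\int_0^\tau\|V\|^2dt=E[\gamma_0]\qquad\text{for all }\tau\ge0 .
\end{equation}
\end{theorem}

From now on, a \emph{flow} is such a solution, and $\gamma(t)=\gamma(t,\cdot)$. Let $\nabla_t$ be the normal part of $\partial_t$. At fixed $x$, and for any normal field $\phi$, we have \cite[Lemma 2.1]{DKS}
\begin{equation}\label{eq:evolution}
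\begin{gathered}
 \partial_t(ds)=-\langle\kappa,V\rangle ds,\qquad \partial_tT=\nabla_sV,\qquad\nabla_t\kappa=\nabla_s^2V+\langle\kappa,V\rangle\kappa,\\
 (\nabla_t\nabla_s-\nabla_s\nabla_t)\phi=\langle\kappa,V\rangle\nabla_s\phi+\langle\kappa,\phi\rangle\nabla_sV-\langle\nabla_sV,\phi\rangle\kappa .
\end{gathered}
\end{equation}
We measure arclength from the point $x=0$. Then, at fixed $x$,
\begin{equation}\label{eq:W}
 \partial_ts=-W,\qquad\text{where }W\coloneqq\int_0^s\langle\kappa,V\rangle\text{ satisfies }\|W\|_\infty\le C\|V\| .
\end{equation}

Estimates of the following kind are due to \cite{DKS} for closed curves and to \cite[Section 6]{MR1} for complete curves. We recall the argument in the form needed here.

\begin{proposition}\label{prop:bounds}
Along a flow, $\nabla_s^m\kappa(t)\in L^2$ for all $m\in\N_0$ and $t>0$, and
\[
 \|\nabla_s^m\kappa(t)\|^2\le\|\nabla_s^m\kappa(t_0)\|^2+C\qquad\text{for }t\ge t_0>0,
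\]
where $C$ depends only on $m$, $n$, and an upper bound for $E[\gamma_0]$. One may take $t_0=0$ if $\nabla_s^j\kappa(0)\in L^2$ for all $j$.
\end{proposition}

\begin{proof}
Put $\phi_m=\nabla_s^m\kappa$. By \eqref{eq:evolution} and induction,
\begin{equation}\label{eq:phim}
 \nabla_t\phi_m+\nabla_s^4\phi_m=\phi_{m+2}+P_3^{m+2}+P_3^m+P_5^m,
\end{equation}
where $P_r^l$ is a linear combination of products of $r$ factors $\phi_j$ carrying $l$ derivatives in total.

Fix $\tau>0$ and let $w=\sech(\varepsilon x)$ with $0<\varepsilon\le1$. On $[0,\tau]\times\R$ all $\phi_j$ are bounded and $|w'|+|w''|\le Cw$. Integration by parts gives $\int w|\phi_j|^2\le\delta\int w|\phi_{m+2}|^2+C_\delta\int w|\kappa|^2$ for $j\le m+1$ and $\delta>0$. Testing \eqref{eq:phim} with $w\phi_m$ therefore yields
\[
 \frac d{dt}\int w|\phi_m|^2+\int w|\phi_{m+2}|^2\le C\quad\text{on }[0,\tau],
\]
with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$. If $\phi_m(t_0)\in L^2$, then $\|\phi_m\|$ is bounded on $[t_0,\tau]$, and $\phi_{m+2}(t)\in L^2$ for almost every $t\in(t_0,\tau)$. Starting from $m=0$, we find that every $\|\phi_m\|$ is locally bounded for $t>0$, and up to $t=0$ under the extra assumption.

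We may now test \eqref{eq:phim} with $\phi_m$ itself. The lower-order terms are integrals of $P_r^l$ with $l+\frac r2-1\le2m+3$. By the Gagliardo--Nirenberg inequalities for $k$ on $\R$ and $\|k\|^2\le2E[\gamma_0]$, each is at most $C\|\phi_{m+2}\|^{\alpha}$ with $\alpha=(l+\frac r2-1)/(m+2)<2$. Since also $\|\phi_m\|^2\le\|\phi_{m+2}\|^2+C$, we obtain $\frac d{dt}\|\phi_m\|^2+\|\phi_m\|^2\le C$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:velocity}
Along a flow, $\int_1^\infty\|v\|_{H^2}^2dt<\infty$, and $\|v(t)\|_{H^m}\to0$ as $t\to\infty$ for every $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:evolution}, $\nabla_tV=-\nabla_s^4V+\sum_{j=0}^2A_j\nabla_s^jV$. The coefficients $A_j$ are uniformly bounded for $t\ge1$ by Proposition~\ref{prop:bounds}. Hence
\[
 \frac d{dt}\|v\|^2+\|v''\|^2\le C\|v\|^2\qquad\text{for }t\ge1 .
\]
Since $\|v\|^2$ is integrable in time by \eqref{eq:energy}, this gives the first claim and $\|v\|\to0$. Interpolation with Proposition~\ref{prop:bounds} gives the second.
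\end{proof}

\section{Li--Yau type inequality in any codimension}

In this section we prove the following result.

\begin{theorem}\label{thm:LY}
Let $n\ge2$ and $\gamma\in W^{2,2}_{loc}(\R;\R^n)$ with $\inf_\R|\partial_x\gamma|>0$. If $\gamma$ is not injective, then
\[
 E[\gamma]\ge8 .
\]
Equality holds exactly when $\gamma$ is obtained from $\gamma_b$ by an orientation-preserving reparametrization and an isometry of $\R^n$ whose linear part fixes $e_1$.
\end{theorem}

The main step is to bound the energy of a loop in terms of its total curvature.

\begin{lemma}\label{lem:loop}
Let $\gamma\in W^{2,2}((a,b);\R^n)$ satisfy $\gamma(a)=\gamma(b)$, and let $K=\int_a^b|\kappa|$. Then $E[\gamma]\ge\sqrt2K$. If $K<2\pi$, then also
\begin{equation}\label{eq:loop}
 E[\gamma]\ge8\sin\tfrac K4 .
\end{equation}
If equality holds in \eqref{eq:loop}, then $K>\pi$ and there are orthonormal vectors $p,p^\perp$ such that
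\[
 T=\cos\vartheta\,p+\sin\vartheta\,p^\perp,\qquad\vartheta'=2\cos\tfrac\vartheta2,\qquad\vartheta(b)=-\vartheta(a)=\tfrac K2 .
\]
\end{lemma}

\begin{proof}
Since $\int_a^bT=0$, we have $K>0$ and $E[\gamma]=\int_a^b(\frac12|\kappa|^2+1)\ge\sqrt2K$.

Let $K<2\pi$. Choose $c$ with $\int_a^c|\kappa|=K/2$, and set $p=T(c)$ and $\vartheta(s)=\int_c^s|\kappa|$. Then $\angle(T,p)\le|\vartheta|\le K/2<\pi$, so $\langle T,p\rangle\ge\cos\vartheta$. Using $\int_a^bT=0$ once more, we obtain
\begin{align*}
 E[\gamma]=\int_a^b\Big(\tfrac12(\vartheta')^2+1+\langle T,p\rangle\Big)
 &\ge\int_a^b\Big(\tfrac12(\vartheta')^2+2\cos^2\tfrac\vartheta2\Big)\\
 &\ge\int_a^b2\vartheta'\cos\tfrac\vartheta2=8\sin\tfrac K4 .
\end{align*}

In the case of equality, $\vartheta'=2\cos\frac\vartheta2$ and $\angle(T,p)=|\vartheta|$ on $[a,b]$. Thus both halves of $T$ are shortest great circle arcs. This means that $T=\cos\vartheta\,p+|\sin\vartheta|\,p_\pm$ for $\pm(s-c)\ge0$, with unit vectors $p_\pm$ orthogonal to $p$. The condition $\int_a^bT=0$ now gives $p_-=-p_+$ and $\int_a^b\cos\vartheta=0$. The latter forces $K>\pi$.
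\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
We may assume that $E[\gamma]<\infty$ and that $\gamma$ is parametrized by arclength. Let $\gamma(a)=\gamma(b)$ with $a<b$, and let $K=\int_a^b|\kappa|$. If $K\ge2\pi$, then $E[\gamma]\ge2\sqrt2\pi>8$ by Lemma~\ref{lem:loop}. So let $K<2\pi$.

We claim that
\begin{equation}\label{eq:fenchel}
 K+\varphi(a)+\varphi(b)\ge2\pi .
\end{equation}
This follows from Horn's proof of Fenchel's theorem \cite{Hor}. Close up $T|_{[a,b]}$ by shortest arcs from $T(b)$ to $e_1$ and from $e_1$ to $T(a)$. If \eqref{eq:fenchel} fails, then two points $y_1,y_2$ divide this closed spherical curve into arcs shorter than $\pi$. Every point $y$ of the curve satisfies $\angle(y,y_1)+\angle(y,y_2)<\pi$, and hence $\langle y,y_1+y_2\rangle>0$. This contradicts $\int_a^bT=0$.

Lemma~\ref{lem:ends}, the concavity of the cosine on $[0,\frac\pi2]$, and \eqref{eq:fenchel} give
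\begin{align*}
 E[\gamma|_{(-\infty,a]}]+E[\gamma|_{[b,\infty)}]&\ge8-4\cos\tfrac{\varphi(a)}2-4\cos\tfrac{\varphi(b)}2\\
 &\ge8-8\cos\tfrac{\varphi(a)+\varphi(b)}4\ge8-8\sin\tfrac K4 .
\end{align*}
Adding \eqref{eq:loop}, we get $E[\gamma]\ge8$.

Suppose that $E[\gamma]=8$. Then $K<2\pi$ and all these inequalities are equalities, so $\varphi(a)=\varphi(b)=\pi-\frac K2$. By Lemma~\ref{lem:loop}, $\angle(T(a),T(b))=2\pi-K<\pi$, and the unique spherical midpoint of $T(a)$ and $T(b)$ is $-p$. Therefore $e_1=-p$. By the equality case of Lemma~\ref{lem:ends}, the tangents of both ends also lie in the plane spanned by $e_1$ and $p^\perp$. Let $\theta$ be equal to $\varphi$, $\pi+\vartheta$, and $2\pi-\varphi$ on $(-\infty,a]$, $[a,b]$, and $[b,\infty)$, respectively. Then $T=\cos\theta\,e_1-\sin\theta\,p^\perp$ and $\theta'=2\sin\frac\theta2$ on $\R$. Hence $\theta$ is a translate of $\theta_b$. The converse follows from \eqref{eq:Q}.
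\end{proof}

\section{Energy quantization}

Here we show that, in any codimension, the flow splits into finitely many borderline elasticae that carry all of its limiting energy. We use the force vector
\[
 F\coloneqq\big(1-\tfrac12|\kappa|^2\big)T-\nabla_s\kappa .
\]
Direct computation gives
\begin{equation}\label{eq:F}
 \partial_sF=V,\qquad|T-F|^2=|k'|^2+\tfrac14|k|^4 .
\end{equation}

\begin{theorem}\label{thm:quant}
Let $n\ge2$ and let $\gamma$ be a flow. There are $M\in\N_0$, points $a_1(t)<\dots<a_M(t)$, and unit vectors $\omega_j(t)\in\R^{n-1}$ such that, as $t\to\infty$,
\begin{equation}\label{eq:decomp}
 a_{j+1}-a_j\to\infty,\qquad\Big\|k-\sum_{j=1}^MQ(\cdot-a_j)\omega_j\Big\|_{H^m}\to0\quad\text{for all }m\in\N_0 .
\end{equation}
Moreover, $E[\gamma(t)]\to8M$ and $\|F-e_1\|_{H^1}\to0$. The flow converges to a line if and only if $M=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Extraction of the loops.}
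Consider any sequence of times tending to infinity. We pass to subsequences freely and suppress the index. Suppose that we have found $M\ge0$ sequences of points $a_j$, with mutual distances tending to infinity, such that $k(\cdot+a_j)\to Q\omega_j$ locally smoothly. Put $q_j=Q(\cdot-a_j)\omega_j$, $q=\sum q_j$, and $u=k-q$.

If $\|u\|_\infty\not\to0$, choose points $a$ at which $|u(a)|$ is bounded away from zero. Then $|a-a_j|\to\infty$ for every $j$. By Proposition~\ref{prop:bounds} and Lemmas~\ref{lem:velocity} and~\ref{lem:stationary}, $k(\cdot+a)$ converges locally smoothly to a translate of some $Q\omega$. We thus obtain one more sequence of points. Since $8M\le\liminf\|k\|^2\le2E[\gamma_0]$, the procedure stops, and then $\|u\|_\infty\to0$. By \eqref{eq:v},
\[
 -u''+u=v+\tfrac12\big(|k|^2k-|q|^2q\big)+\tfrac12\Big(|q|^2q-\sum|q_j|^2q_j\Big).
\]
The middle term has $L^2$-norm at most $C\|u\|_\infty$, and the other two terms also tend to zero in $L^2$. Hence $u\to0$ in $H^2$, and in every $H^m$ by interpolation.

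In particular, all limit points of $\|k(t)\|^2$ as $t\to\infty$ lie in $8\N_0$. This function is bounded and continuous for $t\ge1$, so it converges. Thus $M$ does not depend on the sequence of times, and \eqref{eq:decomp} follows.

\emph{Step 2: Lower bound.}
Let $G=F-e_1$ and $E_\infty=\lim_{t\to\infty}E[\gamma(t)]$. For $t\ge1$ the norm $\|G\|$ is bounded, so \eqref{eq:F} gives
\begin{equation}\label{eq:G}
 \|G\|_\infty^2\le2\|G\|\,\|V\|\le C\|V\|\to0 .
\end{equation}
By \eqref{eq:F}, \eqref{eq:decomp}, and \eqref{eq:Q}, the function $|T-F|-\sum_jQ(\cdot-a_j)$ tends to zero in $L^2$. As $Q\in L^1$, we get $\|T-F\|^2\to8M$ and $\int\langle T-F,G\rangle\to0$. Writing $T-e_1=(T-F)+G$, we conclude that
\begin{equation}\label{eq:split}
 E[\gamma(t)]=8M+\tfrac12\|G\|^2+o(1).
\end{equation}
In particular, $E_\infty\ge8M$.

\emph{Step 3: The energy stays within distance $O(\sqrt t)$.}
From \eqref{eq:evolution} we obtain the local energy identity
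\[
 \partial_t(e\,ds)=(-|V|^2+\partial_sJ)\,ds,\qquad J=\langle\kappa,\nabla_sV\rangle-\langle\nabla_s\kappa,V\rangle+\langle T-e_1,V\rangle .
\]
For $t\ge1$ we have $\|J\|_{L^1}+\|We\|_{L^1}\le C\|v\|_{H^1}$, with $W$ as in \eqref{eq:W}. Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and let $I_R(t)=\int\chi(s/R)\,e$. Then
\[
 \frac d{dt}I_R=-\int\chi(s/R)|V|^2-\frac1R\int\chi'(s/R)(J+We)\ge-\|v\|^2-\frac CR\|v\|_{H^1}.
\]
Let $\delta(t_0)^2=\int_{t_0}^\infty\|v\|_{H^1}^2dt$, which tends to zero as $t_0\to\infty$ by Lemma~\ref{lem:velocity}. Integrating over $[t_0,\tau]$ with $R=\sqrt\tau$ gives
\[
 I_{\sqrt\tau}(\tau)\ge I_{\sqrt\tau}(t_0)-\delta(t_0)^2-C\delta(t_0).
\]
Letting first $\tau\to\infty$ and then $t_0\to\infty$, we obtain $\liminf_{\tau\to\infty}I_{\sqrt\tau}(\tau)\ge E_\infty$.

\emph{Step 4: Upper bound.}
By \eqref{eq:energy} there are times $\tau\to\infty$ with $\tau\|V(\tau)\|^2\to0$. Along them, \eqref{eq:G} yields $\int\chi(s/\sqrt\tau)|G|^2\le C\sqrt\tau\|V\|\to0$. Hence
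\[
 I_{\sqrt\tau}(\tau)\le\tfrac12\|k\|^2+\tfrac12\big(\|T-F\|+o(1)\big)^2\to8M .
\]
By Steps 2 and 3, $E_\infty=8M$. Now \eqref{eq:split} gives $\|G\|\to0$ as $t\to\infty$, and $\|G'\|=\|V\|\to0$.

Finally, if $M=0$, then \eqref{eq:line} follows from \eqref{eq:decomp}, \eqref{eq:F}, and \eqref{eq:G}. If $M\ge1$, then $\sup_\R|\kappa|\to2$, so \eqref{eq:line} fails.
\end{proof}

\section{Dynamics of planar loops}

This section proves Theorem~\ref{thm:planar} and Corollary~\ref{cor:line}. Throughout, $n=2$, the time $t$ is large, and $o(\cdot)$ and $O(\cdot)$ refer to $t\to\infty$.

Choose the tangential angle continuously in $(t,x)$. At fixed $x$ we have $\partial_t\theta=v'$, which is bounded on each strip $[0,\tau]\times\R$. Thus the limits $\theta(t,\pm\infty)\in2\pi\Z$ are constant in time, and we may assume that $\theta(t,-\infty)=0$ and $\theta(t,\infty)=2\pi N$. From now on we regard all functions as functions of $(t,s)$. By \eqref{eq:W},
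\begin{equation}\label{eq:gauge}
 \partial_t\theta=v'+Wk,\qquad\partial_tk=v''+(Wk)',\qquad W'=kv .
\end{equation}

We first make a canonical choice of the points $a_j$. In Theorem~\ref{thm:quant} each $\omega_j$ is now a sign, which we denote by $\sigma_j$. Set
\[
 q_j=\sigma_jQ(\cdot-a_j),\qquad q=\sum_{j=1}^Mq_j,\qquad u=k-q,\qquad\beta=\theta-\sum_{j=1}^M\sigma_j\theta_b(\cdot-a_j),
\]
so that $\beta'=u$.

\begin{lemma}\label{lem:modulation}
For large $t$, the points $a_j(t)$ can be chosen of class $C^1$, with constant signs $\sigma_j$, such that
\begin{equation}\label{eq:orth}
 \int kq_j'=0\qquad\text{for }1\le j\le M .
\end{equation}
Moreover, $\|\beta\|_{H^m}\to0$ for all $m$, and $N=\sum_j\sigma_j$.
\end{lemma}

\begin{proof}
Let $P(t,a)=\int k(t,s)Q(s-a)\,ds$. The function $(Q*Q)(a)=8a/\sinh a$ has only one critical point, a nondegenerate maximum at $0$ with value $8$. By \eqref{eq:decomp}, $P(t,\cdot)-\sum_j\sigma_j(Q*Q)(\cdot-a_j)\to0$ in $C^2(\R)$. Hence for large $t$ the function $P(t,\cdot)$ has exactly $M$ critical points with $|P|>4$. They are nondegenerate, and they lie within $o(1)$ of the points $a_j$. We take them as the new $a_j$; this preserves \eqref{eq:decomp} and gives \eqref{eq:orth}. They are $C^1$ in $t$ by the implicit function theorem, so $\sigma_j=\sgn P(t,a_j(t))$ is constant.

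Taking the components of $F-e_1$ along $T$ and $\nu$, we see from Theorem~\ref{thm:quant} that $e^{\mathrm i\theta}-(1-\frac12k^2+\mathrm ik')\to0$ in $L^2\cap L^\infty$. On the other hand, \eqref{eq:Q} and \eqref{eq:decomp} give
\[
 e^{\mathrm i(\theta-\beta)}=\prod_j\big(1-\tfrac12q_j^2+\mathrm iq_j'\big)=1-\tfrac12k^2+\mathrm ik'+o(1)\quad\text{in }L^2\cap L^\infty .
\]
Thus $e^{\mathrm i\beta}-1\to0$ in $L^2\cap L^\infty$. Since $\beta$ is continuous in $s$ and $\beta(t,-\infty)=0$, it follows that $\beta\to0$ in $L^2\cap L^\infty$. The remaining claims follow from $\beta'=u$ and $\beta(t,\infty)=2\pi(N-\sum_j\sigma_j)$.
\end{proof}

It remains to show that all $\sigma_j$ agree and to compute the distances. So let $M\ge2$, and define
\[
 d_j=a_{j+1}-a_j,\qquad f_j=\sigma_j\sigma_{j+1}e^{-d_j}\quad(1\le j<M),\qquad f_0=f_M=0,
\]
\[
 \rho=\sum_{j=1}^{M-1}e^{-d_j},\qquad\mu=\|v\|+\rho^{3/4}.
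\]
We have $|Q^{(l)}|\le C_lQ$, $Q(s)\le4e^{-|s|}$, and $(1+d)e^{-d}\le Ce^{-3d/4}$ for $d\ge0$. Hence, for $i\ne j$,
\begin{equation}\label{eq:overlap}
 \|q_iq_j\|_{L^1}+\|q_iq_j\|+\big\|\big(\tanh(\cdot-a_j)-\sgn(i-j)\big)q_i\big\|\le C\rho^{3/4},
\end{equation}
and the same bounds hold for products of derivatives of $q_i$ and $q_j$.

The next lemma controls the remainder and computes the force on each loop.

\begin{lemma}\label{lem:force}
We have $\|u\|_{H^2}+\sum_j|\dot a_j|\le C\mu$, and
\begin{equation}\label{eq:force}
 p_j\coloneqq\int q_j'v=32(f_j-f_{j-1})+O(\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=-\partial_s^2+1-\frac32q^2$. We first claim that, for large $t$ and all $g\in H^2(\R)$,
\begin{equation}\label{eq:coercive}
 \|g\|_{H^2}\le C\Big(\|Lg\|+\sum_j\Big|\int gq_j'\Big|\Big).
\end{equation}
Otherwise there are times tending to infinity and functions $g$ with $\|g\|_{H^2}=1$ for which the expression in parentheses tends to zero. Along a subsequence, each $g(\cdot+a_j)$ converges weakly in $H^2$ and locally uniformly. The limit solves $-y''+y-\frac32Q^2y=0$ and is orthogonal to $Q'$. Since $Q'$ solves the same equation and the Wronskian of two $H^2$-solutions vanishes, the limit is zero. Hence $\|q^2g\|\to0$ and $\|-g''+g\|\to0$, a contradiction.

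By \eqref{eq:v} and \eqref{eq:Q},
\begin{equation}\label{eq:Lu}
 v=Lu-\tfrac12\Big(q^3-\sum_iq_i^3\Big)-\tfrac32qu^2-\tfrac12u^3 .
\end{equation}
By \eqref{eq:overlap} and \eqref{eq:orth}, both $\|q^3-\sum q_i^3\|$ and $\int uq_j'=-\sum_{i\ne j}\int q_iq_j'$ are $O(\rho^{3/4})$. As $\|u\|_\infty\to0$, estimate \eqref{eq:coercive} gives $\|u\|_{H^2}\le C\mu$. Next, differentiating \eqref{eq:orth} and using \eqref{eq:gauge}, we find
\[
 \dot a_j\int kq_j''=\int vq_j'''-\int Wkq_j''=O(\|v\|).
\]
Since $\int kq_j''\to-\frac83$, this bounds $\dot a_j$.

Now test \eqref{eq:Lu} with $q_j'$. We have $Lq_j'=-\frac32(q^2-q_j^2)q_j'$, which is $O(\rho^{3/4})$ in $L^2$. So all terms containing $u$ contribute $O(\mu^2)$. The function $q^3-\sum q_i^3$ is a sum of monomials $q_iq_lq_r$ whose indices are not all equal. Unless exactly two of these indices equal $j$, we can arrange $j,i,l,r$ into two pairs of distinct indices. The integral of such a monomial against $q_j'$ is $O(\rho^{3/2})$ by \eqref{eq:overlap}. Therefore
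\[
 p_j=-\frac32\sum_{i\ne j}\int q_j'q_j^2q_i+O(\mu^2)=\frac12\sum_{i\ne j}\int q_j^3q_i'+O(\mu^2).
\]
Finally, $|Q'(s)-4e^s|\le Ce^{2s}$ on $\R$ and $\int Q^3e^s\,ds=16$. Thus, for $d>0$,
\[
 \frac12\int Q(s)^3Q'(s\mp d)\,ds=\pm32e^{-d}+O(e^{-2d}).
\]
The indices $i=j\pm1$ give \eqref{eq:force}, and the others contribute $O(\rho^2)$.
\end{proof}

We can now derive the law of motion.

\begin{proposition}\label{prop:ODE}
There are $C^1$-functions $\ell_j=d_j+o(1)$, $1\le j<M$, such that
\begin{equation}\label{eq:ODE}
 \dot\ell_j=12(2f_j-f_{j-1}-f_{j+1})+o(\rho).
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{eq:overlap}, Lemma~\ref{lem:force}, and $\|W\|_\infty\le C\mu$ throughout. In particular, $(k-q_j)q_j$ and $(k-q_j)q_j'$ are $O(\mu)$ in $L^1$ and in $L^2$. Put $w_j=\int q_jv$.

\emph{Step 1: Stretching.}
Integration by parts gives
\[
 -\int Wkq_j'=-\int Wq_jq_j'+O(\mu^2)=\frac12\int q_j^2kv+O(\mu^2)=\frac12\int q_j^3v+O(\mu^2).
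\]
By \eqref{eq:orth}, \eqref{eq:gauge}, and $q_j''+\frac12q_j^3=q_j$, it follows that
\begin{equation}\label{eq:stretch}
 \frac d{dt}\int kq_j=\int vq_j''-\int Wkq_j'=w_j+O(\mu^2).
\end{equation}

\emph{Step 2: Turning.}
We have $\partial_t\beta=v'+Wk+\sum_i\dot a_iq_i$ and $\int\beta\,\partial_tq_j=\dot a_j\int uq_j=O(\mu^2)$. Hence
\[
 \frac d{dt}\int\beta q_j=8\dot a_j-p_j+\int Wq_j^2+O(\mu^2).
\]
Let $h_j=\tanh(\cdot-a_j)$, so that $q_j^2=4h_j'$ and $h_jq_j=-q_j'$. By \eqref{eq:overlap},
\[
 h_jk=-q_j'+\sum_{i\ne j}\sgn(i-j)q_i+O(\mu)\quad\text{in }L^2 .
\]
The limits $W(t,\pm\infty)$ exist because $kv\in L^1$. Denoting their sum by $\Lambda$, we get
\[
 \int Wq_j^2=4\Lambda-4\int h_jkv=4\Lambda+4p_j-4\sum_{i\ne j}\sgn(i-j)w_i+O(\mu^2).
\]
We subtract the resulting identities for $j+1$ and $j$. Then $\Lambda$ cancels, and
\begin{equation}\label{eq:turn}
 \frac d{dt}\int\beta(q_{j+1}-q_j)=8\dot d_j+3(p_{j+1}-p_j)+4(w_j+w_{j+1})+O(\mu^2).
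\end{equation}

\emph{Step 3: Correcting the distances.}
Define
\[
 r_j=\frac12\int k(q_j+q_{j+1})-8-\frac18\int\beta(q_{j+1}-q_j).
\]
By \eqref{eq:decomp} and Lemma~\ref{lem:modulation}, $r_j\to0$. Combining \eqref{eq:stretch}, \eqref{eq:turn}, and \eqref{eq:force} gives
\[
 \frac d{dt}(d_j+r_j)=-\frac38(p_{j+1}-p_j)+O(\mu^2)=12(2f_j-f_{j-1}-f_{j+1})+g_j,
\]
where $g_j$ is continuous and $|g_j|\le C(\|v\|^2+\rho^{3/2})$. The function $\hat g_j=g_j\|v\|^2/(\|v\|^2+\rho^{3/2})$ is integrable in time by \eqref{eq:energy}, and $|g_j-\hat g_j|\le C\rho^{3/2}$. Thus $\ell_j=d_j+r_j+\int_t^\infty\hat g_j\,dt$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:signs}
All signs $\sigma_j$ are equal, and $d_j=\log\frac{24t}{j(M-j)}+o(1)$ for $1\le j<M$.
\end{lemma}

\begin{proof}
Write \eqref{eq:ODE} as $\dot\ell=12Af+o(\rho)$, where $A$ is the tridiagonal matrix of size $M-1$ with $2$ on the diagonal and $-1$ next to it. All entries of its inverse are positive, since $(A^{-1})_{ij}=\min\{i,j\}(M-\max\{i,j\})/M$.

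Let $\epsilon=(\sigma_j\sigma_{j+1})_{1\le j<M}$, and suppose that $\epsilon_i=-1$ for some $i$. For small $\delta>0$ the vector $b=A^{-1}(e_i-\delta\epsilon)$ has positive entries, so $\langle b,\ell\rangle\to\infty$ by \eqref{eq:decomp}. However,
\[
 \frac d{dt}\langle b,\ell\rangle=12\langle e_i-\delta\epsilon,f\rangle+o(\rho)=-12e^{-d_i}-12\delta\rho+o(\rho)<0
\]
for large $t$. This contradiction shows that the signs are equal.

Now let $c_j=j(M-j)/2$, so that $c_0=c_M=0$ and $2c_j-c_{j-1}-c_{j+1}=1$. Put $z_j=\ell_j+\log c_j$ for $1\le j<M$, and let $\underline z=\min_jz_j$ and $\overline z=\max_jz_j$. Then \eqref{eq:ODE} becomes
\[
 \dot z_j=12\big(2c_je^{-z_j}-c_{j-1}e^{-z_{j-1}}-c_{j+1}e^{-z_{j+1}}\big)+o(e^{-\underline z}),
\]
where terms with $c_0$ or $c_M$ are omitted. The functions $\underline z$ and $\overline z$ are locally Lipschitz. Evaluating the equation at an extremal index gives, for almost every $t$,
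\[
 \frac d{dt}\underline z\ge(12-o(1))e^{-\underline z},\qquad\frac d{dt}\overline z\le12e^{-\overline z}+o(e^{-\underline z}).
\]
The first inequality yields $\liminf e^{\underline z}/t\ge12$, so the error term in the second is $o(1/t)$. Hence $Z=e^{\overline z}/t$ satisfies $t\dot Z\le12-(1-o(1))Z$, which implies $\limsup Z\le12$. Thus $e^{z_j}/t\to12$ for every $j$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The signs $\sigma_j$ are equal, trivially if $M\le1$ and by Lemma~\ref{lem:signs} otherwise. Since $N=\sum_j\sigma_j$, we have $M=|N|$ and $\sigma_j=\sgn N$. Now \eqref{eq:quant}, \eqref{eq:resolution}, and \eqref{eq:gaps} follow from Theorem~\ref{thm:quant}, Lemma~\ref{lem:modulation}, and Lemma~\ref{lem:signs}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Combine $M=|N|$ with the last assertion of Theorem~\ref{thm:quant} and with Lemma~\ref{lem:hopf}. By \eqref{eq:line}, $\inf_\R\langle T,e_1\rangle>0$ for large $t$.
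\end{proof}

\section{Embeddedness preservation in higher codimension}

We finally prove Theorem~\ref{thm:embedded}. Both optimality statements come from one family of perturbations of $\gamma_b$ in $\R^3\subset\R^n$. Fix an odd function $\zeta\in C_c^\infty(\R\setminus\{0\})$ with $\zeta(x)=(x-s_*)^4$ near $s_*$. For $\lambda\in\R$ and $\delta\ge0$, define the admissible curve
\[
 \eta_\lambda(x)=\big(x-2\tanh x,\ 2\sech x,\ \lambda\tanh x+\delta\zeta(x)\big).
\]
It projects onto $\gamma_b$, and its third component equals $\pm\lambda\tanh s_*$ at $x=\pm s_*$. Thus $\eta_\lambda$ is embedded whenever $\lambda\ne0$.

\begin{lemma}\label{lem:family}
For every $\varepsilon>0$ there are $\lambda_0,\delta>0$ such that $E[\eta_\lambda]<8+\varepsilon$ for $|\lambda|\le\lambda_0$, and $E[\eta_{\pm\lambda_0}]<8$.
\end{lemma}

\begin{proof}
Let $\xi=\lambda\sech^2x+\delta\partial_x\zeta$. Then
\[
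 E[\eta_\lambda]=\int_\R\Big(\frac{Q^2(1+\xi^2)+(\partial_x\xi)^2}{2(1+\xi^2)^{5/2}}+\sqrt{1+\xi^2}-\cos\theta_b\Big)dx,
\]
which is continuous in $(\lambda,\delta)$. For $\delta=0$ we have $-\partial_x^2\xi+\xi-\frac32Q^2\xi=-3\xi$, so
\[
 E[\eta_\lambda]=8+\frac12\int_\R\Big((\partial_x\xi)^2+\xi^2-\frac32Q^2\xi^2\Big)dx+O(\lambda^4)=8-2\lambda^2+O(\lambda^4).
\]
Choose first $\lambda_0$ and then $\delta$ small.
\end{proof}

We fix such $\lambda_0$ and $\delta$. Let $\gamma^\lambda=(\gamma^\lambda_1,\gamma^\lambda_2,\gamma^\lambda_3)$ be the flow of $\eta_\lambda$ in $\R^3$, for $|\lambda|\le\lambda_0$. By uniqueness, it is also the flow of $\eta_\lambda$ in $\R^n$, and it keeps the symmetry
\begin{equation}\label{eq:symmetry}
 \gamma^\lambda(t,-x)=\operatorname{diag}(-1,1,-1)\,\gamma^\lambda(t,x).
\end{equation}

The map $\lambda\mapsto\gamma^\lambda$ is continuous into $C^\infty_{loc}([0,\infty)\times\R)$. Indeed, Proposition~\ref{prop:bounds} with $t_0=0$ bounds every $\|\nabla_s^m\kappa\|_\infty$ uniformly in $t$ and $\lambda$. Differentiating $\partial_t\log|\partial_x\gamma|=-\langle\kappa,V\rangle$ in $x$ and applying Gronwall's lemma inductively, we bound $|\partial_x\gamma^\lambda|^{-1}$ and all derivatives of positive order on each strip $[0,\tau]\times\R$, uniformly in $\lambda$. Continuity then follows from the Arzel\`a--Ascoli theorem and uniqueness.

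\begin{lemma}\label{lem:crossing}
For all small $\lambda>0$, the flow $\gamma^\lambda$ has a self-intersection at some positive time. The curve $\gamma^0(t)$ is embedded for all small $t>0$.
\end{lemma}

\begin{proof}
For $(\lambda,t)$ near $(0,0)$, the function $\gamma_1^\lambda(t,\cdot)$ has a unique zero $X(\lambda,t)$ near $s_*$. It is continuous in $(\lambda,t)$ and smooth in $t$, and $X(\lambda,0)=s_*$. Put $h(\lambda,t)=\gamma^\lambda_3(t,X(\lambda,t))$. By \eqref{eq:symmetry}, $\gamma^\lambda(t,X)=\gamma^\lambda(t,-X)$ if and only if $h(\lambda,t)=0$.

At $s_*$, the curve $\eta_0$ agrees to third order with the stationary curve $\gamma_b$, and its fourth derivative differs by $24\delta e_3$. Hence $V=-24\delta e_3$ there, and $\partial_th(0,0)=-24\delta$. So $h(0,t)<0$ for all small $t>0$. Fix one such time $t_1$. For small $\lambda>0$ we have $h(\lambda,t_1)<0<\lambda\tanh s_*=h(\lambda,0)$, and the first claim follows.

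Suppose that $\gamma^0(t_i,x_i)=\gamma^0(t_i,y_i)$ with $x_i<y_i$ and $t_i\searrow0$. The planar projections of $\gamma^0(t_i)$ converge to $\gamma_b$ uniformly on $\R$, together with their first derivatives. Their first components are therefore increasing outside a fixed compact set and stay at bounded distance from $x$, so $x_i$ and $y_i$ are bounded. As $\gamma_b$ is an immersion with a single double point, $(x_i,y_i)\to(-s_*,s_*)$. By transversality, for large $i$ the projection has only one double point near $(-s_*,s_*)$, and it is $(-X(0,t_i),X(0,t_i))$. This contradicts $h(0,t_i)<0$.
\end{proof}

\begin{lemma}\label{lem:shooting}
There is $\lambda_*\in[-\lambda_0,\lambda_0]$ such that $E[\gamma^{\lambda_*}(t)]\ge8$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry}, the tangent of $\gamma^\lambda(t)$ at $x=0$ is orthogonal to $e_2$. We write it as $-\cos\alpha\,e_1+\sin\alpha\,e_3$, where $\alpha(\lambda,t)$ is continuous and $\alpha(\lambda,0)=\arctan\lambda$. By \eqref{eq:leftward} and Lemma~\ref{lem:family}, $\alpha(\pm\lambda_0,t)$ never vanishes. Hence $\alpha(-\lambda_0,t)<0<\alpha(\lambda_0,t)$ for all $t$.

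For each $i\in\N$ we can thus choose $\lambda_i$ with $\alpha(\lambda_i,i)=0$. By \eqref{eq:leftward} and \eqref{eq:energy}, $E[\gamma^{\lambda_i}(t)]\ge8$ for $t\le i$. Along a subsequence, $\lambda_i\to\lambda_*$. In \eqref{eq:energy}, the initial energy is continuous in $\lambda$, and the dissipation is lower semicontinuous in $\lambda$ by Fatou's lemma. Therefore $E[\gamma^{\lambda_*}(t)]\ge\limsup_iE[\gamma^{\lambda_i}(t)]\ge8$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
Let $\gamma_0$ be embedded with $E[\gamma_0]\le8$. Suppose that $E[\gamma(t)]=8$ for some $t>0$. Then $\gamma_0$ is stationary with energy $8$ by \eqref{eq:energy}. By \eqref{eq:v} and Lemma~\ref{lem:stationary} it is congruent to $\gamma_b$, which is not embedded. Hence $E[\gamma(t)]<8$ for all $t>0$. Theorem~\ref{thm:LY} shows that $\gamma(t)$ is embedded. Theorem~\ref{thm:quant} shows that $M=0$, so the flow converges to a line.

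For (i), take $\eta_\lambda$ with small $\lambda>0$ and apply Lemmas~\ref{lem:family} and~\ref{lem:crossing}. For (ii), the flow $\gamma^{\lambda_*}$ has $M\ge1$ by Lemma~\ref{lem:shooting} and Theorem~\ref{thm:quant}, so it does not converge to a line. If $\lambda_*\ne0$, we take the embedded curve $\eta_{\lambda_*}$ as initial datum. If $\lambda_*=0$, we take $\gamma^0(t)$ with small $t>0$, which is embedded by Lemma~\ref{lem:crossing}. In both cases the initial energy is less than $8+\varepsilon$.
\end{proof}

\end{document}
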